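\documentclass[11pt,oneside]{amsart}
\usepackage[top=1.5in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue,linktocpage=true]{hyperref}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theoremp}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\Gad}{G_{\mathrm{ad}}}
\newcommand{\Tad}{T_{\mathrm{ad}}}
\newcommand{\Gbar}{\overline{G_{\mathrm{ad}}}}
\newcommand{\Tbar}{\overline{T_{\mathrm{ad}}}}
\newcommand{\Zad}{Z_{\mathrm{ad}}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\Zbar}{\overline{\mathfrak{Z}}}
\newcommand{\Zhat}{\widehat{\mathfrak{Z}}}
\newcommand{\Shat}{\widehat{\Sigma}}
\newcommand{\Mt}{\widetilde{M}}
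\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Oc}{\overline{O}_c}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\title[Compactifications of the multiplicative universal centralizer]{Projective compactifications of the multiplicative universal centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multiplicative universal centralizer $\Z$ of a simply-connected semisimple group $G$ is an integrable system over the Steinberg cross-section $\Sigma$. B\u{a}libanu compactified its fibers, and obtained a log-symplectic variety which is proper only over the affine space $\Sigma$. We compactify the base as well. For every $G$ we construct a proper log-symplectic orbifold, with projective coarse space and with open leaf $\Z$, which is flat over a toric compactification of $\Sigma$. We then show that the Poisson structure and the integrable system extend together to a smooth projective variety if and only if every simple factor of $G$ has type A or C.
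\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Fix a simply-connected semisimple group $G$ of rank $l$ over $\C$, with adjoint group $\Gad$ and Steinberg cross-section $\Sigma\cong\A^l$. For $h\in G$ write $\Zad(h)\subset\Gad$ for the stabilizer of $h$ under conjugation. The \emph{multiplicative universal centralizer}
\[\Z=\{(a,h)\in\Gad\times\Sigma\mid a\in\Zad(h)\}\]
carries a symplectic form $\omega$ for which the projection $p\colon\Z\longrightarrow\Sigma$ is a completely integrable system. It goes back to Lusztig \cite{lus}, and in simply-laced type it is a $K$-theoretic Coulomb branch \cite{bfm}.

Neither the fibers nor the base of $p$ are compact. B\u{a}libanu \cite{bal} dealt with the fibers. She proved that their closures in the wonderful compactification $\Gbar$ form a smooth log-symplectic variety
\[\Zbar=\{(a,h)\in\Gbar\times\Sigma\mid a\in\overline{\Zad(h)}\}.\]
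The question we address is whether the family $\Zbar\longrightarrow\Sigma$ can be completed to a \emph{projective} log-symplectic manifold over a compactification of $\Sigma$. The answer is always yes if orbifold points are allowed at infinity. If they are not, it depends on the type of $G$.

\subsection*{Earlier work}
The Lie algebra version of $\Zbar$ was constructed in \cite{bal17} and studied further by Crooks and R\"oser \cite{cr}. Since \cite{bal}, Steinberg slices have been placed in a general theory of Dirac reduction \cite{bm}, and $\Z$ has been studied as a symplectic groupoid \cite{gh}. To our knowledge, none of this work compactifies the base.

There are related compactifications of other spaces. Ran \cite{ran} obtained projective log-symplectic manifolds by blowing up Hilbert schemes of Poisson surfaces. The $GL_n$-analogue of $\Z$ is a trigonometric zastava space, and hence an open Richardson variety in an affine flag variety \cite{fkrd}. Our construction in types A and C is close in spirit to the brick manifolds \cite{esc} which compactify open Richardson varieties. Projective log Calabi--Yau compactifications of character varieties, singular in general, are constructed in \cite{mms,ab,su}.

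\subsection*{Summary of results}
Our first result, Theorem \ref{thm:orbifold}, holds in all types.

\begin{theoremp}
The morphism $\Zbar\longrightarrow\Sigma$ is the restriction of a flat projective morphism
\[\Zhat\longrightarrow\Shat\]
of smooth proper Deligne--Mumford stacks with projective coarse spaces, where $\Shat$ is a toric compactification of $\Sigma$. The stack $\Zhat$ is log-symplectic, and its open symplectic leaf is $\Z$.
\end{theoremp}

The fibers at infinity are closures of regular centralizers in Levi subgroups. The second result, Theorem \ref{thm:main}, determines exactly when the orbifold can be replaced by a manifold.

\begin{theoremp}
The following are equivalent.
\begin{enumerate}
\item Every simple factor of $G$ has type A or C.
\item There is a smooth projective log-symplectic variety with open leaf $\Z$, and a morphism from it to a product of projective spaces whose restriction over $\Sigma$ is $\Zbar\longrightarrow\Sigma$.
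\item There is a smooth complete variety $Y\supset\Z$ on which the Poisson bivector of $\Z$ is regular, and on which $p$ extends to a morphism to some projective compactification of $\Sigma$.
\end{enumerate}
\end{theoremp}

Condition (c) does not ask that $Y$ contain $\Zbar$, that its boundary have normal crossings, or that the Poisson structure degenerate along the boundary. The obstruction is one of integrality. Every divisor at infinity in a Poisson compactification determines an integral cocharacter of $G$, but outside types A and C there are lines in $\Sigma$ along which the eigenvalues of $h$ grow more slowly than any such cocharacter allows. The same types are singled out in Looijenga's theorem \cite{loo}, as those whose weighted projective space is an ordinary one.

We do not decide whether, outside types A and C, the variety $\Z$ has a smooth Poisson compactification to which $p$ does \emph{not} extend.

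\subsection*{Outline}
Section \ref{sec:background} recalls what we need from \cite{ste} and \cite{bal}, and reduces log-symplecticity to a condition in codimension one. In Section \ref{sec:orbifold} we glue $\Zhat$ from charts indexed by Levi subgroups. In Section \ref{sec:AC} we identify $\Zbar$ with a family of Lusztig varieties, and we use this to build smooth compactifications in types A and C. Section \ref{sec:obstruction} rules out all other types.

\section{The universal centralizer and its relative compactification}
\label{sec:background}
In this section we fix notation and state the results that we take from the literature. We then describe $\omega$ on a Galois cover of $\Z$ which is birational to a torus.

\subsection{The Steinberg cross-section}
Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $Z_G$ be the center, $\Tad=T/Z_G$, and $W$ the Weyl group. We write $\alpha_i$, $s_i$, $\varpi_i$ for the simple roots, simple reflections, and fundamental weights, and $\rho=\sum\varpi_i$. A subset $I\subset\{1,\ldots,l\}$ determines opposite parabolic subgroups $P_I\supset B$ and $P_I^-\supset B^-$ with common Levi subgroup $L_I$.

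Let $\chi_i$ be the character of the irreducible representation $V_{\varpi_i}$, and put
\[\Xi=(\chi_1,\ldots,\chi_l)\colon G\longrightarrow\A^l\cong T/W.\]
Let $\dot c$ represent the Coxeter element $c=s_1\cdots s_l$, so that $\Sigma=U\dot c\cap\dot c\,U^-$. A superscript r denotes the locus of regular elements.

\begin{theorem}[\cite{ste}; see \cite{hl} for (c)]
\label{thm:steinberg}
\leavevmode
\begin{enumerate}
\item $\Xi$ restricts to an isomorphism $\Sigma\cong\A^l$.
\item The conjugation map $\Gad\times\Sigma\longrightarrow G$ is smooth, with image $G^{\mathrm r}$.
\item The conjugation map $U\times\Sigma\longrightarrow U\dot cU$ is an isomorphism.
\end{enumerate}
\end{theorem}

We identify $\Sigma$ with $\A^l$ by (a). Recall also that in $G$ the centralizer of a semisimple element is connected, and the centralizer of a regular element is commutative.

\subsection{The relative compactification}
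The wonderful compactification $\Gbar$ is the closure of $\Gad$ in $\PP(\End V_\rho)$; see \cite{dp,ej}. Its boundary components $D_1,\ldots,D_l$ support an ample divisor. Each point of $\Gbar$ has the form $g_1e_Ig_2^{-1}$, where $e_I$ is the $L_I$-equivariant projection of $V_\rho$ onto the $L_I$-submodule generated by the highest weight vector. The stabilizer of $e_I$ in $G\times G$ is contained in $P_I\times P_I^-$. The closure $\Tbar$ of $\Tad$ is the toric variety of the fan of Weyl chambers.

Let $Y$ be a smooth variety or Deligne--Mumford stack with a normal crossing divisor $D$. A symplectic form on $Y\setminus D$ is \emph{log-symplectic} on $Y$ if it extends to a nondegenerate section of $\Omega^2_Y(\log D)$. Its inverse is then a Poisson bivector on $Y$ with open leaf $Y\setminus D$.

\begin{theorem}[{\cite[Theorem 5.4]{bal}}]
\label{thm:bal}
The variety $\Zbar$ is smooth and irreducible, and is the closure of $\Z$ in $\Gbar\times\Sigma$. The complement of $\Z$ is a simple normal crossing divisor, along which $\omega$ is log-symplectic.
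\end{theorem}

\begin{remark}
Contrary to \cite[Lemma 3.1]{bal}, the group $\Zad(h)$ can be disconnected for special $h\in\Sigma$. This happens in $Sp_4$ when the eigenvalues of $h$ are $1,1,-1,-1$. The proof of Theorem \ref{thm:bal} needs connectedness only for general $h$, where $\Zad(h)$ is a torus, and we use nothing more.
\end{remark}

The family $\Zbar$ can be computed from any family of regular elements.

\begin{lemma}
\label{lem:transport}
Let $h\colon C\longrightarrow G^{\mathrm r}$ be a morphism such that $\Xi\circ h$ is \'etale. Then the closure in $\Gbar\times C$ of the family of groups $\Zad(h)$ is canonically isomorphic to $\Zbar\times_\Sigma C$. The isomorphism preserves the pullbacks of the divisors $D_i$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:steinberg}, \'etale-locally on $C$ we have $h=g\sigma g^{-1}$, where $g$ is a map to $\Gad$ and $\sigma=\Xi\circ h$ is viewed as a map to $\Sigma$. Conjugation by $g$ identifies the two families of centralizers, and therefore their closures. Two choices of $g$ differ by a section of the commutative centralizer of $\sigma$, so they give the same isomorphism.
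\end{proof}

For $C=T^{\mathrm r}$ this gives a $W$-equivariant isomorphism
\begin{equation}
\label{eq:cameral}
\Zbar\times_\Sigma T^{\mathrm r}\cong\Tbar\times T^{\mathrm r}.
\end{equation}
The fibers of $\Zbar\setminus\Z$ over $\Sigma$ have dimension less than $l$, so each of its components dominates $\Sigma$. Since $W$ has $l$ orbits on the rays of the Weyl fan, \eqref{eq:cameral} shows that there are exactly $l$ components.

\subsection{The symplectic form}
Let $\TT=\Tad\times T$. By \eqref{eq:cameral} there is a morphism
\[q\colon\Tad\times T^{\mathrm r}\longrightarrow\Z\]
which is a $W$-torsor over an open subset. In particular $\C(\Z)=\C(\TT)^W$.

\begin{lemma}
\label{lem:form}
Up to sign, $q^*\omega$ is the translation-invariant form $(d\log a\wedge d\log t)$ on $\TT$, where the parentheses denote the Killing form.
\end{lemma}
\begin{proof}
By \cite[Section 2.1]{bal}, $\omega$ is the restriction of the quasi-Hamiltonian $2$-form $\widetilde\omega$ on the double $\Gad\times G$, whose moment map is $(a,h)\longmapsto(aha^{-1},h^{-1})$. On the variety $G/T\times_W(\Tad\times T^{\mathrm r})$ of commuting pairs with $h$ regular semisimple, the two components of the moment map are mutually inverse. Inversion changes the sign of the sum $\theta^L+\theta^R$ of the Maurer--Cartan forms. The moment map condition \cite{amm} therefore shows that, on this variety, $\widetilde\omega$ is annihilated by the vector fields of the conjugation action. Being also invariant, it pulls back to $G/T\times\Tad\times T^{\mathrm r}$ as a form which comes from the last two factors. So $q^*\omega$ is the restriction of $\widetilde\omega$ to $\Tad\times T^{\mathrm r}$.

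In the local coordinates $u=a$ and $v=ha^{-1}$ we have, up to sign,
\[\widetilde\omega=\tfrac12(u^*\theta^L\wedge v^*\theta^R)+\tfrac12(u^*\theta^R\wedge v^*\theta^L).\]
On $\Tad\times T$ this is $(d\log a\wedge d\log t)$.
\end{proof}

\begin{lemma}
\label{lem:log}
Let $D$ be a normal crossing divisor in a smooth variety $Y$, and let $Y\setminus D\longrightarrow\Z$ be \'etale. Then $\omega$ pulls back to a section of $\Omega_Y^2(\log D)$. It is log-symplectic if and only if $\omega^l$ has a pole along every component of $D$.
\end{lemma}
\begin{proof}
The sheaf $\Omega^2_Y(\log D)$ is locally free, so the first claim can be checked at the generic points of $D$. There it can be checked after a finite extension of the function field, because in characteristic zero a basis of logarithmic forms pulls back to a basis of logarithmic forms. In an extension containing $\C(\TT)$, Lemma \ref{lem:form} writes $\omega$ as a linear combination of forms $d\log f\wedge d\log f'$, and these are logarithmic along every divisor. Finally, $\omega$ is nondegenerate exactly when the section $\omega^l$ of $K_Y(D)$ has no zeros.
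\end{proof}

\section{The orbifold compactification}
\label{sec:orbifold}
When $h$ goes to infinity along a wall of the dominant chamber, its centralizer eventually lies in a Levi subgroup, and it does not change when $h$ is translated by the center of that subgroup. We use this to extend $\Zbar$ across the boundary of a toric compactification of $\Sigma$.

\subsection{Construction of $\Shat$}
For each $j$ choose a cocharacter $\nu_j$ of $T$ which is a positive multiple of the $j$-th fundamental coweight. They define an isogeny $\nu\colon\Gm^l\longrightarrow T$, $\nu(\tau)=\prod\nu_j(\tau_j)$. Let $\Gm^l$ act on
\[\cU=\{(z,b)\in\A^l\times\A^l\mid(z_i,b_i)\neq(0,0)\text{ for all }i\}\]
by $z_i\longmapsto\varpi_i(\nu(\tau))z_i$ and $b_i\longmapsto\tau_ib_i$, and set
\[\Shat=[\cU/\Gm^l].\]
We identify the open substack $\{b_1\cdots b_l\neq0\}$ with $\Sigma$ by $\chi_i=z_i/\varpi_i(\nu(b))$. The stack $\Shat$ is a variant of Blume's toric orbifolds attached to Cartan matrices \cite{blu}, and the coordinates $(z,b)$ are modeled on the adjoint quotient of the Vinberg monoid \cite{bou}.

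\begin{lemma}
\label{lem:base}
$\Shat$ is a smooth proper Deligne--Mumford stack with projective coarse space.
\end{lemma}
\begin{proof}
Use $\nu$ to identify the rational characters of $\Gm^l$ and $T$. Then $z_i$ has weight $\varpi_i$, and the weight of $b_i$ is a positive multiple of $\alpha_i$. These weights lie in an open half-space, so the GIT quotient of $\A^{2l}$ with respect to $\rho$ is projective. A point is semistable if and only if $\rho$ lies in the cone spanned by the weights of its nonzero coordinates, and it is stable if $\rho$ lies in the interior.

If $z_i=b_i=0$, then $\alpha_i^\vee$ is nonpositive on this cone and positive on $\rho$, so the point is unstable. For a point of $\cU$, let $I=\{i\mid b_i\neq0\}$ and let $\rho_I$ be half the sum of the positive roots of $L_I$. The equality $\rho=\rho_I+(\rho-\rho_I)$ expresses $\rho$ with positive coefficients in the basis $\{\alpha_i\}_{i\in I}\cup\{\varpi_j\}_{j\notin I}$. So $\cU$ is both the stable and the semistable locus.
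\end{proof}

\subsection{Levi charts}
Fix $I$, with complement $J$. The derived group $L_I'$ of $L_I$ is simply-connected; let $\Sigma_I$ be its Steinberg cross-section. For $b\in\Gm^J$ the element $\nu(b)=\prod_{j\in J}\nu_j(b_j)$ is central in $L_I$. Define
\[h_I\colon\Gm^J\times\Sigma_I\longrightarrow L_I,\qquad h_I(b,h')=\nu(b)^{-1}h'.\]
For an open subset $C_I\subset\A^J\times\Sigma_I$ we write $C_I^\circ=C_I\cap(\Gm^J\times\Sigma_I)$.

\begin{lemma}
\label{lem:charts}
There are open neighborhoods $C_I$ of $\{0\}\times\Sigma_I$ with the following properties.
\begin{enumerate}
\item The map $\Xi\circ h_I$ extends to an \'etale morphism $C_I\longrightarrow\Shat$, under which the preimage of $\Sigma$ is $C_I^\circ$. As $I$ varies, these morphisms cover $\Shat$.
\item For $(b,h')\in C_I^\circ$, the element $h=h_I(b,h')$ is regular in $G$, and $Z_G(h)=Z_{L_I}(h')$.
\end{enumerate}
\end{lemma}
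\begin{proof}
(a) Put $z_i(b,h')=\varpi_i(\nu(b))\,\chi_i(h_I(b,h'))$. On the weight space of $V_{\varpi_i}$ of weight $\varpi_i-\sum k_j\alpha_j$, the operator $\varpi_i(\nu(b))\nu(b)^{-1}$ is the scalar $\prod_{j\in J}b_j^{k_j\langle\alpha_j,\nu_j\rangle}$. So $z_i$ is regular on $\A^J\times\Sigma_I$. Its value at $b=0$ is the trace of $h'$ on the irreducible $L_I$-module of highest weight $\varpi_i$. This is $1$ if $i\in J$, and it is the $i$-th fundamental character of $L_I'$ if $i\in I$.

Setting $b_i=1$ for $i\in I$, we obtain a map to $\cU$ defined near $\{0\}\times\Sigma_I$. Its composition with $\cU\longrightarrow\Shat$ extends $\Xi\circ h_I$. Consider the induced $\Gm^l$-equivariant map to $\cU$ from the product of this neighborhood with $\Gm^l$. It pulls back $b_j$ to $\tau_jb_j$ for $j\in J$. Along $b=0$ it restricts to
\[\Gm^l\times\Sigma_I\longrightarrow\{(z,b)\in\cU\mid b_j=0\text{ exactly for }j\in J\}\cong\Gm^I\times\Gm^J\times\A^I.\]
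This is finite, \'etale, and surjective, because $\tau\longmapsto\big((\tau_i)_{i\in I},(\varpi_j(\nu(\tau)))_{j\in J}\big)$ is an isogeny and the fundamental characters of $L_I'$ are coordinates on $\Sigma_I$. Hence the map to $\Shat$ is \'etale near $b=0$. The strata just described cover $\cU$.

(b) Let $\mathfrak u_I$ be the Lie algebra of the unipotent radical of $P_I$. The function $\det(1-\Ad h_I^{-1}\vert\,\mathfrak u_I)$ is regular on $\A^J\times\Sigma_I$ and equals $1$ at $b=0$. Remove its zeros from $C_I$. Then $\Ad h$ has no eigenvalue $1$ on $\mathfrak u_I$ or on its dual, so the connected centralizer of the semisimple part of $h$ lies in $L_I$. Therefore $Z_G(h)=Z_{L_I}(h)=Z_{L_I}(h')$, and this group has dimension $l$.
\end{proof}

Let $\cZ_I^\circ\subset\Gad\times\Sigma_I$ be the family of groups $Z_{L_I}(h')/Z_G$, and let $\cZ_I$ be its closure in $\Gbar\times\Sigma_I$. Closure commutes with smooth base change, so Lemmas \ref{lem:transport} and \ref{lem:charts} give a canonical isomorphism
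\begin{equation}
\label{eq:overlap}
\cZ_I\times_{\Sigma_I}C_I^\circ\cong\Zbar\times_\Sigma C_I^\circ.
\end{equation}

\begin{lemma}
\label{lem:levi}
The variety $\cZ_I$ is smooth, and $\cZ_I\setminus\cZ_I^\circ$ is a normal crossing divisor. The map $\cZ_I\longrightarrow\Sigma_I$ is flat, and its fibers are the closures of the fibers of $\cZ_I^\circ$.
\end{lemma}
\begin{proof}
The corresponding statements hold for $\Zbar\longrightarrow\Sigma$ by Theorem \ref{thm:bal}; flatness holds because both varieties are smooth and the fibers have dimension $l$. They pass to $\cZ_I$ through \eqref{eq:overlap}, because $C_I^\circ\longrightarrow\Sigma$ is \'etale and $C_I^\circ\longrightarrow\Sigma_I$ is smooth and surjective.
\end{proof}

\subsection{Construction of $\Zhat$}
\begin{theorem}
\label{thm:orbifold}
There is a smooth proper Deligne--Mumford stack $\Zhat$ with projective coarse space, and a flat projective morphism $\Zhat\longrightarrow\Shat$, such that:
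\begin{enumerate}
\item its restriction over $\Sigma$ is $\Zbar\longrightarrow\Sigma$;
\item each fiber is the closure in $\Gbar$ of $Z_{L_I}(h')/Z_G$, for some $I$ and some $h'\in\Sigma_I$;
\item $\Zhat\setminus\Z$ is a normal crossing divisor, along which $\omega$ is log-symplectic.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Zhat_I=\cZ_I\times_{\Sigma_I}C_I$, which is an open subset of $\cZ_I\times\A^J$. We show that these varieties descend along the \'etale cover of Lemma \ref{lem:charts}.

Let $C=C_I\times_{\Shat}C_{I'}$, let $C^\circ\subset C$ be the preimage of $\Sigma$, and let $Y$ and $Y'$ be the pullbacks of $\Zhat_I$ and $\Zhat_{I'}$ to $C$. They are smooth varieties, flat and projective over $C$, and \eqref{eq:overlap} identifies them over $C^\circ$.

We claim that this identification extends over the generic point of each component of $C\setminus C^\circ$. Such a component dominates both $\Sigma_I$ and $\Sigma_{I'}$. So, on a connected \'etale neighborhood of its generic point, the element $h'$ of each chart is regular semisimple and can be conjugated into $T$ within its Levi subgroup. This identifies both $Y$ and $Y'$ with the constant family with fiber $\Tbar$. Over $C^\circ$ it turns $h_I$ and $h_{I'}$ into two maps to $T^{\mathrm r}$ with the same image in $T/W$, and these differ by a single element $w\in W$. The identification is then the constant automorphism $w$ of $\Tbar$, which proves the claim.

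By flatness, $Y\dashrightarrow Y'$ is an isomorphism in codimension one. Pull back an ample divisor supported on the boundary of $\Gbar$ to divisors $A$ on $Y$ and $A'$ on $Y'$. They are ample over $C$, they have no components over $C\setminus C^\circ$, and they agree over $C^\circ$. Hence the direct images of $\cO(kA)$ and $\cO(kA')$ on $C$ agree for all $k$. Taking Proj, we obtain an isomorphism $Y\cong Y'$ which carries $A$ to $A'$.

The cocycle condition holds because it holds over $\Sigma$. The pairs $(\Zhat_I,A)$ therefore descend to a flat projective morphism $\Zhat\longrightarrow\Shat$ satisfying (a) and (b). A multiple of $A$ descends to the coarse space of $\Zhat$ and is ample over the coarse space of $\Shat$, so the former is projective by Lemma \ref{lem:base}. By Lemma \ref{lem:levi}, the stack $\Zhat$ is smooth and its boundary has normal crossings.

For (c) we apply Lemma \ref{lem:log} in each chart. Along the components coming from $\Zbar$, the form $\omega^l$ has a pole by Theorem \ref{thm:bal}. At the generic point of a component $b_j=0$, the chart is \'etale-locally $\Tad\times\A^J\times(T\cap L_I')$, and the map to $\Z$ is
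\[(a,b,t')\longmapsto q(a,\nu(b)^{-1}t').\]
The map $(b,t')\longmapsto\nu(b)^{-1}t'$ is an isogeny of tori. By Lemma \ref{lem:form}, $\omega^l$ pulls back to an invariant volume form, and this has a pole along $b_j=0$.
\end{proof}

\section{Smooth compactifications in types A and C}
\label{sec:AC}
We first realize $\Zbar$, for any $G$, as a variety of flags. In types A and C we then let $h$ degenerate to a linear relation whose characteristic polynomial moves in a projective space, and we follow the flags to the limit.

\subsection{Lusztig varieties}
Let $\cB$ be the variety of Borel subgroups, and let $O_c\subset\cB\times\cB$ be the $G$-orbit of $(B,\dot c\cdot B)$. No simple reflection is repeated in $c$, so the closure $\Oc$ coincides with its Bott--Samelson resolution. It is smooth, and $\partial=\Oc\setminus O_c$ is a simple normal crossing divisor with $l$ components, all containing the diagonal. Define
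\[\cX=\{(h,B')\in G\times\cB\mid(B',h\cdot B')\in\Oc\}.\]
Let $\cX^\circ\subset\cX$ be the preimage of $O_c$, and let $\cX_\Sigma\subset\cX$ be the preimage of $\Sigma$. The next lemma is standard.

\begin{lemma}
\label{lem:coxeter}
\leavevmode
\begin{enumerate}
\item The map $\Gad\times\Sigma\longrightarrow\cX^\circ$, $(g,\sigma)\longmapsto(g\sigma g^{-1},g\cdot B)$, is an isomorphism.
\item If a Borel subgroup $B'$ contains an element $h\in\Sigma$, then it is opposite to $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Conjugation by $t\in T$ sends $U\dot cU$ to $t\,c(t)^{-1}U\dot cU$. The map $t\longmapsto t\,c(t)^{-1}$ is an isomorphism $\Tad\longrightarrow T$, because $1-c$ sends the fundamental coweights to the basis $s_1\cdots s_{i-1}\alpha_i^\vee$ of the coroot lattice. By Theorem \ref{thm:steinberg}(c), conjugation gives $B/Z_G\times\Sigma\cong B\dot cB$. Now use $\cX^\circ=G\times_BB\dot cB$.

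(b) Choose a chain $B=B_0,\ldots,B_l=h\cdot B$ in which $(B_{i-1},B_i)$ has relative position $s_i$. Let $y_i\in W$ be the relative position of $(B',B_i)$. Then $y_i\in\{y_{i-1},y_{i-1}s_i\}$, and $y_i=y_{i-1}$ is possible only if $y_{i-1}s_i<y_{i-1}$. Since $h$ fixes $B'$, we have $y_l=y_0$. A nonempty product of distinct simple reflections is nontrivial, so all the $y_i$ are equal. Hence every $s_i$ shortens $y_0$, and $y_0$ is the longest element.
\end{proof}

The following proposition is the multiplicative form of the description of additive centralizer closures as Hessenberg varieties \cite{bal15,bal17}. For the regular semisimple fibers of $\cX$, see \cite{bhl,kss}.

\begin{proposition}
\label{prop:lusztig}
The map $(a,h)\longmapsto(h,a\cdot B)$ extends from $\Z$ to an isomorphism $\Zbar\cong\cX_\Sigma$.
\end{proposition}
\begin{proof}
The map $\cX\longrightarrow\Oc$ is smooth, and the pullback of $\cX$ along the smooth map $\Gad\times\Sigma\longrightarrow G$ is $\Gad\times\cX_\Sigma$. So $\cX_\Sigma$ is smooth, and $\partial$ pulls back to a simple normal crossing divisor in it. This divisor has at least $l$ components, since $l$ of them pass through any point $(h,B')$ with $h\in B'$. By Lemma \ref{lem:coxeter}(a), our map identifies $\Z$ with its complement.

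Embed $\cB$ in $\PP(V_\rho)$, with $B$ corresponding to the highest weight vector $v$. The map extends to a point $(a,h)\in\Zbar$ provided that $av\neq0$. Write $a=g_1e_Ig_2^{-1}$. Since $hah^{-1}=a$, we have $h\in g_2P_I^-g_2^{-1}$. Some Borel subgroup of this parabolic contains $h$, and is opposite to $B$ by Lemma \ref{lem:coxeter}(b). Therefore $g_2^{-1}\in P_I^-B$, and so $e_Ig_2^{-1}v\neq0$.

We obtain a proper birational morphism $\Zbar\longrightarrow\cX_\Sigma$. Since $\Zbar\setminus\Z$ has exactly $l$ components, no divisor is contracted. The target is smooth, so the morphism is an isomorphism.
\end{proof}

\subsection{Linear relations}
For the rest of this section we are in one of the following two cases:
\begin{itemize}
\item[(A)] $G=SL(V)$, with $\dim V=n$ and $l=n-1$;
\item[(C)] $G=Sp(V)$, with $\dim V=2n$ and $l=n$.
\end{itemize}
A point of $\cB$ is a flag $F_1\subset\cdots\subset F_n\subset V$ with $\dim F_i=i$, which is isotropic in case (C). A pair $(F,F')$ lies in $\Oc$ if and only if $F_i'\subset F_{i+1}$ for $i<n$. The components of $\partial$ are the loci $F_i'=F_i$ for $i\leq l$.

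Consider subspaces $\Lambda\subset V\oplus V$ with $\dim\Lambda=\dim V$. In case (C) we require $\Lambda$ to be Lagrangian for the difference of the two symplectic forms. Let $x_0,x_1\colon\Lambda\longrightarrow V$ be the projections. Their determinants are sections of the Pl\"ucker bundle, whose class we denote by $\eta=-c_1(\Lambda)$.

Let $M$ be the variety of such $\Lambda$ for which $x_0$ and $x_1$ have corank at most one and $\det x_0=\det x_1$. In case (C) the last equation is automatic, and $M$ is open in the Lagrangian Grassmannian. In case (A), $M$ is open in a hyperplane section of the Grassmannian, and it is smooth because the determinant has nonzero differential at matrices of corank at most one. Thus
\begin{equation}
\label{eq:KM}
K_M=-(2n-1)\eta\quad\text{in case (A)},\qquad K_M=-(2n+1)\eta\quad\text{in case (C)}.
\end{equation}
The group $\Gad$ acts on $M$ diagonally. The complement of the divisor $D_M=\{\det x_0=0\}$ is identified with $G$ by $h=x_1x_0^{-1}$.

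\begin{proposition}
\label{prop:resolution}
There is a smooth $\Gad$-variety $\Mt$ and an equivariant projective morphism $\psi\colon\Mt\longrightarrow M$, equal to $\cX\longrightarrow G$ over $G$, such that $\Dt=\Mt\setminus\cX^\circ$ is a simple normal crossing divisor and
\[K_{\Mt}-\psi^*K_M+\Dt\sim(l+1)\,\psi^*D_M.\]
\end{proposition}
\begin{proof}
Let $R$ be the variety of tuples $(F,F',\Lambda_1\subset\cdots\subset\Lambda_n)$ with
\[(F,F')\in\Oc,\qquad\Lambda_i\subset F_i\oplus F_i',\qquad\dim\Lambda_i=i.\]
It is a tower of projective bundles over $\Oc$, whose $i$-th step chooses the line $\Lambda_i/\Lambda_{i-1}$ in the rank $i+1$ bundle $(F_i\oplus F_i')/\Lambda_{i-1}$. The maps
\[u_i\colon\Lambda_i/\Lambda_{i-1}\longrightarrow F_i/F_{i-1},\qquad u_i'\colon\Lambda_i/\Lambda_{i-1}\longrightarrow F_i'/F_{i-1}'\]
are independent linear coordinates on the fibers of this step. So their zero loci form a simple normal crossing divisor with the pullback of $\partial$, which we again call $\partial$.

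We compute $K_R$. First, $K_\cB=2\sum_{i\leq n}c_1(F_i)$. The variety $\Oc$ is a tower of $\PP^1$-bundles over $\cB$ whose $i$-th step chooses $F_i'$. The relative canonical class of this step, plus the class of the section $F_i'=F_i$, is $c_1(F_i')-c_1(F_i)$. Therefore
\[K_{\Oc}+\partial=\sum_{i\leq n}\big(c_1(F_i)+c_1(F_i')\big).\]
The $i$-th step of $R$ has relative canonical class
\[(i+1)\,c_1(\Lambda_i/\Lambda_{i-1})+c_1(\Lambda_{i-1})-c_1(F_i)-c_1(F_i').\]
Summing, we find
\begin{equation}
\label{eq:KR}
K_R+\partial=(n+1)\,c_1(\Lambda_n).
\end{equation}

Let $M'$ be the variety of pairs consisting of a point of $R$ and a point $\Lambda\in M$ with $\Lambda_n\subset\Lambda$. It is projective over $M$. If $\Lambda$ is the graph of $h\in G$, then $\Lambda_i$ must be the graph of $h\vert_{F_i}$, and $F'=hF$. So $M'$ restricts to $\cX$ over $G$.

\emph{Case} (C). We take $\Mt=M'$. It is open in the bundle of Lagrangian Grassmannians of $\Lambda_n^\perp/\Lambda_n$ over $R$. This symplectic bundle contains the Lagrangian subbundle $N=(F_n\oplus F_n')/\Lambda_n$. Let $\delta$ be the determinant of the map
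\[\Lambda/\Lambda_n\longrightarrow\Lambda_n^\perp/(F_n\oplus F_n')\cong N^*.\]
The projection $x_0$ sends $\Lambda\cap(F_n\oplus F_n')$ to $F_n$ with kernel of dimension at most one. So the displayed map has corank at most one, and the divisor $\delta=0$ is smooth over $R$.

The restriction $x_0\colon\Lambda_n\longrightarrow F_n$ has determinant $\prod u_i$. The induced map $\Lambda/\Lambda_n\longrightarrow V/F_n\cong F_n^*$ is the displayed map followed by the transpose of $F_n\longrightarrow N$. Up to sign, the determinant of $F_n\longrightarrow N$ is that of $\Lambda_n\longrightarrow F_n'$, namely $\prod u_i'$. Hence
\[\det x_0=\pm\,\delta\prod u_iu_i',\]
and $\Dt=\partial+\psi^*D_M$ is reduced with simple normal crossings. The Lagrangian Grassmannian bundle has relative canonical class $(n+1)c_1(\Lambda/\Lambda_n)$. By \eqref{eq:KR},
\[K_{\Mt}+\Dt=-(n+1)\eta+\eta=-n\eta,\]
and by \eqref{eq:KM} this equals $\psi^*K_M+(l+1)\eta$.

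\emph{Case} (A). Here $\Lambda=\Lambda_n$, and $M'$ is open in the hypersurface
\[u_1\cdots u_n=u_1'\cdots u_n'\]
of $R$, which has class $\eta$. We resolve it as one resolves a fiber product of two semistable families (compare \cite{gs}): blow up, in some order, the strict transforms of the divisors $\{u_i=u_j'=0\}$.

Near a point of $\det x_0=0$, the variety $M'$ is \'etale-locally the product of an affine space with a hypersurface $y_1\cdots y_k=y_1'\cdots y_{k'}'$. Locally, each blow-up is either an isomorphism or the blow-up of $(y_1,y_1')$, which is small. In the chart $y_1'=y_1y_1''$ the equation becomes
\[y_2\cdots y_k=y_1''y_2'\cdots y_{k'}',\]
and the other chart is symmetric. So the shape of the local equation is preserved, and $\det x_0$ remains the product of its left-hand side with distinct further coordinates, none of which occurs in the equation of $\partial$. At the end all components of $\det x_0=0$ are Cartier, which forces $\min(k,k')\leq1$ at every point.

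The result is an equivariant small projective resolution $\Mt\longrightarrow M'$, which is an isomorphism over $G$, and on which $\Dt=\partial+\psi^*D_M$ is reduced with simple normal crossings. By \eqref{eq:KR} and adjunction,
\[K_{\Mt}+\Dt=-(n+1)\eta+\eta+\eta=-(n-1)\eta,\]
and by \eqref{eq:KM} this again equals $\psi^*K_M+(l+1)\eta$.
\end{proof}

\subsection{Binary forms}
Let $\PP^l$ be the projective space of binary forms $P(X_0,X_1)$ of degree $\dim V$ which satisfy
\[P(1,0)=(-1)^nP(0,1)\quad\text{in case (A)},\qquad P(X_0,X_1)=P(X_1,X_0)\quad\text{in case (C)}.\]
The characteristic polynomial identifies $\Sigma$ with the complement of the hyperplane $H=\{P(0,1)=0\}$, and $\Xi$ extends to the rational map
\begin{equation}
\label{eq:charpoly}
M\dashrightarrow\PP^l,\qquad\Lambda\longmapsto\det(X_1x_0-X_0x_1).
\end{equation}
We now extend the Steinberg cross-section over $\PP^l$.

For $P\in\PP^l$ with zero scheme $S\subset\PP^1$, set
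\[V_P=H^0(S,\cO(n-1)),\qquad\Lambda_P=H^0(S,\cO(n-2)),\]
and let $x_i\colon\Lambda_P\longrightarrow V_P$ be multiplication by $X_i$. The map $(x_0,x_1)$ is injective, and each $x_i$ has corank at most one. The form $\det(X_1x_0-X_0x_1)$ is nonzero, because some linear form is invertible on $S$. It is proportional to $P$: this is clear for reduced $S$, and follows in general by continuity.

In case (C), let $\iota$ be the involution exchanging $X_0$ and $X_1$, and define
\[\langle f,g\rangle=\Res_S\frac{f\cdot\iota^*g\cdot(X_0\,dX_1-X_1\,dX_0)}{P},\qquad f,g\in V_P,\]
where $\Res_S$ is the sum of the residues at the points of $S$. This pairing is nondegenerate by residue duality. It is skew, since $\iota$ fixes $P$ and negates $X_0\,dX_1-X_1\,dX_0$. Moreover $\langle X_0f,X_0g\rangle=\langle X_1f,X_1g\rangle$ for $f,g\in\Lambda_P$, so $\Lambda_P$ is Lagrangian in $V_P\oplus V_P$.

Let $\cP\longrightarrow\PP^l$ be the $\Gad$-torsor whose fiber over $P$ consists of the isomorphisms $V_P\cong V$ modulo scalars. In case (C) we require them to preserve the symplectic form up to a scalar. Taking the image of $\Lambda_P$ defines an equivariant morphism
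\[\epsilon\colon\cP\longrightarrow M.\]
Its composition with \eqref{eq:charpoly} is the projection to $\PP^l$, and $\epsilon^*D_M$ is the pullback of $H$.

\begin{lemma}
\label{lem:smooth}
The morphism $\epsilon$ is smooth.
\end{lemma}
\begin{proof}
Both varieties are smooth and $\dim\cP-\dim M=l$, so it suffices to show that $\ker d\epsilon$ has dimension $l$. The map \eqref{eq:charpoly} is regular along the image of $\epsilon$. Hence $\ker d\epsilon$ is tangent to the fibers of $\cP$, and it is the Lie algebra of the stabilizer of $\Lambda_P$.

Choose a linear form $y$ which is invertible on $S$. An endomorphism of $V_P$ preserves $\Lambda_P$ if and only if it commutes with $X_0/y$ and $X_1/y$, that is, if and only if it is multiplication by a function $\phi\in H^0(\cO_S)$. In case (A) the traceless functions form a space of dimension $n-1$. In case (C), multiplication by $\phi$ lies in $\mathfrak{sp}(V_P)$ if and only if $\iota^*\phi=-\phi$. Since $P$ is a polynomial in $X_0X_1$ and $(X_0+X_1)^2$, the scheme $S$ is the preimage of a divisor of degree $n$ on $\PP^1/\iota$. So these functions form a space of dimension $n$.
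\end{proof}

\subsection{Construction of the compactification}
\begin{theorem}
\label{thm:AC}
Let $G$ be simple of type A or C. There is a smooth projective variety $Y$ and a morphism $Y\longrightarrow\PP^l$ whose restriction over $\Sigma$ is $\Zbar\longrightarrow\Sigma$, such that $D=Y\setminus\Z$ is a simple normal crossing divisor along which $\omega$ is log-symplectic.
\end{theorem}
\begin{proof}
Define
\[Y=(\cP\times_M\Mt)/\Gad.\]
A power of a $\psi$-ample line bundle is $\Gad$-linearized, so $Y$ is projective over $\PP^l$. By Lemma \ref{lem:smooth} and Proposition \ref{prop:resolution} it is smooth, and $\Dt$ induces a simple normal crossing divisor $D\subset Y$.

If $P\in\Sigma$, then $V_P=\C[x]/(P(1,x))$, and $\Lambda_P$ is the graph of the operator $h$ of multiplication by $x$. Consider the flag
\[F_i=\langle1,x,\ldots,x^{i-1}\rangle,\qquad i\leq n.\]
In case (C) it is isotropic by the residue theorem, since $F_n$ is the image of $H^0(\PP^1,\cO(n-1))$. We have $hF_i\subset F_{i+1}$ for $i<n$ and $hF_i\neq F_i$ for $i\leq l$, so $(F,hF)\in O_c$. This defines an equivariant map $\cP\vert_\Sigma\longrightarrow\cX^\circ$ lifting $\epsilon$. By Lemma \ref{lem:coxeter}(a) it is a map of $\Gad$-torsors over $\Sigma$, and therefore it identifies $\epsilon\vert_\Sigma$ with the conjugation map $\Gad\times\Sigma\longrightarrow G$. Consequently $Y\vert_\Sigma\cong\cX_\Sigma$. By Proposition \ref{prop:lusztig} this is $\Zbar$, and $Y\setminus D=\Z$. In particular $Y$ is irreducible.

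Relative canonical classes commute with smooth base change. So Proposition \ref{prop:resolution} shows that the class
\[K_Y-K_{\PP^l}+D-(l+1)H=K_Y+D\]
becomes trivial on the $\Gad$-torsor $\cP\times_M\Mt$ over $Y$. Since $\Gad$ is connected and has no nontrivial characters, a line bundle has at most one linearization \cite[Proposition 1.4]{git}. Therefore $K_Y+D\sim0$.

By Lemma \ref{lem:log}, the form $\omega$ is logarithmic, so $\omega^l$ is a nonzero section of the trivial bundle $K_Y(D)$. As $Y$ is projective, this section has no zeros.
\end{proof}

\section{The obstruction in the remaining types}
\label{sec:obstruction}
We return to an arbitrary $G$. The main step is to show that a regular Poisson structure severely restricts the poles of functions pulled back from $\Sigma$.

\subsection{Divisors in a Poisson compactification}
For a nonzero function $F\in\C[\Sigma]=\C[T]^W$ and a cocharacter $\mu$ of $T$, let $\deg_\mu F$ be the maximum of $\langle\kappa,\mu\rangle$ over the characters $\kappa$ of $T$ which occur in $F$. This depends only on the $W$-orbit of $\mu$. If $\mu$ is dominant, then $\deg_\mu\chi_j=\langle\varpi_j,\mu\rangle$.

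\begin{proposition}
\label{prop:divisors}
Let $Y$ be a smooth variety containing $\Z$ as a dense open subset, on which the Poisson bivector $\pi=\omega^{-1}$ is regular. Let $E\subset Y$ be a prime divisor along which some $\chi_i$ has a pole. Then there is a dominant cocharacter $\mu_E$ of $T$ such that
\[\ord_EF=-\deg_{\mu_E}F\qquad\text{for all nonzero }F\in\C[\Sigma].\]
\end{proposition}
\begin{proof}
Let $\widetilde E$ be a prime divisor above $E$ in the normalization of $Y$ in $\C(\TT)$, and let $v=\ord_{\widetilde E}$. The inertia group $\Gamma\subset W$ of $\widetilde E$ has order equal to the ramification index $e$. It acts trivially on $\widetilde E$, and the valuation of any $\Gamma$-invariant function is divisible by $e$.

The values of $v$ on characters define a cocharacter $\xi=(\lambda,\mu)$ of $\TT=\Tad\times T$, which is fixed by $\Gamma$. Since some $\chi_i$ has a pole, $\mu\neq0$. The toric variety of the ray through $\xi$ is $\A^1\times O$, where $O=\TT/\xi(\Gm)$. Let $s$ be a character of $\TT$ giving the coordinate on $\A^1$. The center of $v$ is an irreducible subvariety $Q\subset\{0\}\times O$, which is fixed pointwise by $\Gamma$. Let $r$ be its codimension in $O$.

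A nontrivial $w\in\Gamma$ acts on $\operatorname{Lie}O=(\mathfrak t\oplus\mathfrak t)/\C\xi$ with fixed space $(\mathfrak t^w\oplus\mathfrak t^w)/\C\xi$, which has codimension at least two. Therefore
\begin{equation}
\label{eq:unramified}
r\leq1\quad\Longrightarrow\quad e=1.
\end{equation}

Let $f_1,\ldots,f_r$ be any regular system of parameters for $O$ along $Q$. By Lemma \ref{lem:form}, $q^*\omega^l$ is an invariant volume form. Near the generic point of $Q$ it is therefore a unit times
\[f_1\cdots f_r\cdot d\log s\wedge d\log f_1\wedge\cdots\wedge d\log f_r\wedge dg_1\wedge\cdots\wedge dg_{2l-1-r}\]
for some regular functions $g_i$. The wedge product has at most a simple pole along $\widetilde E$. Together with the ramification formula, this gives
\begin{equation}
\label{eq:discrepancy}
e\,(1+\ord_E\omega^l)=1+\ord_{\widetilde E}q^*\omega^l\geq v(f_1)+\cdots+v(f_r)\geq r.
\end{equation}
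Since $\pi^l$ is regular, $\ord_E\omega^l\leq0$. We claim that $e=1$ and that $Q$ surjects onto $T/\mu(\Gm)$.

If $\ord_E\omega^l<0$, then \eqref{eq:discrepancy} gives $r=0$, and the claim follows from \eqref{eq:unramified}.

Suppose that $\ord_E\omega^l=0$. Then $\pi$ is nondegenerate at the generic point of $E$, so $\omega$ is regular there, and $q^*\omega$ has no residue along $\widetilde E$. Write
\[q^*\omega=d\log s\wedge\beta+\omega',\]
where $\beta$ and $\omega'$ are invariant forms on $O$. The form $\beta$ is proportional to the contraction of $q^*\omega$ with $\xi$. The Killing form is rational and $W$-invariant, so $\beta$ is a nonzero multiple of $d\log m$ for a $\Gamma$-invariant character $m$ of $O$. As $\mu\neq0$, this character is nontrivial on the image of $\Tad$.

The residue of $q^*\omega$ is $v(s)\,\beta\vert_{\widetilde E}$. Its vanishing means that $m$ takes a constant value $m_0$ on $Q$. The hypersurface $m=m_0$ is smooth, so we may take $f_1=m-m_0$. This function is $\Gamma$-invariant, and so $v(f_1)\geq e$. Now \eqref{eq:discrepancy} gives $e\geq e+r-1$. Hence $r=1$, and $e=1$ by \eqref{eq:unramified}. Moreover, $Q$ is a coset of the identity component of $\ker m$. This subtorus and the image of $\Tad$ together generate $O$, so $Q$ surjects onto $T/\mu(\Gm)$. The claim is proved.

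Finally, write $F=\sum a_\kappa t^\kappa$, and let $\kappa_0$ minimize $\langle\kappa,\mu\rangle$ among the characters occurring in $F$. The function $t^{-\kappa_0}F$ is regular on $\A^1\times O$, and its restriction to $\{0\}\times O$ is the pullback of a nonzero function on $T/\mu(\Gm)$. So it does not vanish on $Q$, and
\[\ord_EF=v(F)=\langle\kappa_0,\mu\rangle=-\deg_{-\mu}F.\]
We take $\mu_E$ to be the dominant conjugate of $-\mu$.
\end{proof}

\subsection{The classification}
The type of $G$ enters only through the following lemma.

\begin{lemma}
\label{lem:node}
Suppose that some simple factor of $G$ is not of type A or C. Then there is an index $j$ such that $\langle\varpi_j,\mu\rangle\neq1$ for every dominant cocharacter $\mu$ of $T$.
\end{lemma}
\begin{proof}
Choose $j$ with $\sum_{k\neq j}\lvert\langle\alpha_j,\alpha_k^\vee\rangle\rvert\geq3$. In types D and E we take the trivalent node. In types $\mathrm B_l$ with $l\geq3$, $\mathrm F_4$, and $\mathrm G_2$, we take the long simple root adjacent to a short one.

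Since $G$ is simply-connected, a dominant cocharacter has the form $\mu=\sum m_k\alpha_k^\vee$, where the $m_k=\langle\varpi_k,\mu\rangle$ are nonnegative integers. Suppose that $m_j=1$. For $k$ adjacent to $j$ we have $0\leq\langle\alpha_k,\mu\rangle\leq2m_k-1$, so $m_k\geq1$. Then $\langle\alpha_j,\mu\rangle\leq2-3<0$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item Every simple factor of $G$ has type A or C.
\item There is a smooth projective variety $Y\supset\Z$, such that $Y\setminus\Z$ is a simple normal crossing divisor along which $\omega$ is log-symplectic, and a morphism from $Y$ to a product of projective spaces whose restriction over $\Sigma$ is $\Zbar\longrightarrow\Sigma$.
\item There is a smooth complete variety $Y$, containing $\Z$ as a dense open subset, on which the Poisson bivector of $\Z$ is regular and on which $p$ extends to a morphism to a projective compactification of $\Sigma$.
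\end{enumerate}
\end{theorem}
\begin{proof}
The varieties $\Z$ and $\Zbar$ and the form $\omega$ decompose as products over the simple factors of $G$. So (a) implies (b) by Theorem \ref{thm:AC}, and clearly (b) implies (c).

Assume that (c) holds and (a) fails, and let $j$ be as in Lemma \ref{lem:node}. Embed the compactification of $\Sigma$ in $\PP^N$. Line bundles on $\Sigma\cong\A^l$ are trivial, so on $\Sigma$ the embedding is given by polynomials $F_0,\ldots,F_N$ with no common zero. Consider the line
\[\gamma\colon\A^1\longrightarrow\Z,\qquad\gamma(\tau)=(1,h_\tau),\]
where $h_\tau\in\Sigma$ has coordinates $\chi_j=\tau$ and $\chi_i=0$ for $i\neq j$. It extends to $\PP^1\longrightarrow Y$; let $y=\gamma(\infty)$. After reordering, we may assume that all the ratios $F_i/F_0$ are regular at $y$. Then
\[d=\deg(F_0\circ\gamma)=\max_i\,\deg(F_i\circ\gamma),\]
and $d\geq1$ because $p\circ\gamma$ is not constant.

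The monomial $\chi_j^d$ occurs in $F_0$. Among the monomials $\prod\chi_i^{k_i}$ of $F_0$ whose highest weight $\kappa=\sum k_i\varpi_i$ dominates $d\varpi_j$, choose one for which $\kappa$ is maximal. The character $\kappa$ occurs in no other monomial of $F_0$, so it occurs in $F_0$. Therefore
\begin{equation}
\label{eq:degree}
\deg_\mu F_0\geq d\,\langle\varpi_j,\mu\rangle\geq0\qquad\text{for every dominant }\mu.
\end{equation}

Let $E$ be a prime divisor through $y$. If all the $\chi_i$ are regular along $E$, then $\ord_EF_0=\min_i\ord_EF_i=0$, since the $F_i$ generate the unit ideal of $\C[\Sigma]$. Otherwise, Proposition \ref{prop:divisors} and \eqref{eq:degree} give
\[\ord_E(1/F_0)\geq d\,\langle\varpi_j,\mu_E\rangle\geq0.\]
It follows that $1/F_0$ is regular at $y$.

The function $\chi_j$ has a pole along $\gamma$, so it has a pole along some prime divisor $E$ through $y$. For this divisor $\langle\varpi_j,\mu_E\rangle>0$, and hence $\langle\varpi_j,\mu_E\rangle\geq2$ by Lemma \ref{lem:node}. As $Y$ is smooth, $E$ has a local equation $f$ at $y$, and $1/F_0$ is divisible by $f^{2d}$ in $\cO_{Y,y}$. Since $f(y)=0$, the function $1/(F_0\circ\gamma)$ vanishes to order at least $2d$ at $\infty$. But it vanishes there to order exactly $d\geq1$, a contradiction.
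\end{proof}

\end{document}
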